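\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Interlacing and zero forcing for inertia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $Z_q$-forcing game is a two-player version of zero forcing on a graph. Butler, Grout and Hall showed that the cost of this game bounds the nullity of every Hermitian matrix which is associated with the graph and has at most $q$ negative eigenvalues.

We give a short proof of their theorem from Cauchy interlacing. The second player answers each move by a single rule, based on counting the negative eigenvalues of principal submatrices. The proof needs neither isotropic subspaces nor a general position argument.
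\end{abstract}

\section{Introduction}
For a finite simple graph $G=(V,E)$, let ${\cal S}(G)$ be the set of Hermitian matrices $A=(a_{uv})$, indexed by $V$, such that for $u\ne v$ we have $a_{uv}\ne0$ exactly when $uv\in E$. The inertia set of $G$ records the pairs $(p,q)$ for which some matrix in ${\cal S}(G)$ has $p$ positive and $q$ negative eigenvalues (see \cite{BHL}). Such a matrix has nullity $|V|-p-q$, so bounds on the nullity rule out points of the inertia set.

The zero forcing number bounds the nullity of all matrices in ${\cal S}(G)$ \cite{AIM}, and a variant of it bounds the nullity of the positive semidefinite ones \cite{psd}. Butler, Grout and Hall \cite{BGH} connected these results through a game between two players, Black and White. They proved that its cost, $Z_q(G)$, bounds the nullity when there are at most $q$ negative eigenvalues. Later work on the game \cite{Blanco,qanalog,families} quotes this theorem from \cite{BGH}, and we know of no other proof.

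The work lies in finding White's answer when Black announces a set of components. In \cite{BGH} a null vector in general position is cut into pieces, one for each component, and the pieces are shown to span an isotropic subspace. If some piece is zero, White returns its component. Otherwise a quoted formula for the maximum dimension of an isotropic subspace shows that the pieces can be recombined into a new null vector, and this vector determines the answer.

In this paper we will replace these steps by a count. If an answer lets Black make a force which hurts White, then withdrawing one component from it gains a negative eigenvalue in an associated principal submatrix. There are at most $q$ negative eigenvalues to gain and at least $q+1$ components, so some nonempty answer is safe. No generic vector is chosen, no new null vector of $A$ is constructed, and White's rule has only one case.

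From \cite{BGH} we keep two ideas: following the null vectors which vanish on the black vertices, and restricting such a vector to a component. Withdrawing components one at a time, or passing to a minimal set of them, was used for purely combinatorial statements about the game by Butler et al.\ \cite[Lemma 1]{qanalog} and Fallat et al.\ \cite[Theorem 2.3]{families}. Our one matrix lemma is a standard fact about Parter vertices; Lin \cite[Section 4]{Lin} applies it to restrictions of eigenvectors in the study of nodal domains. What is new here is White's rule and the resulting proof.

In Section~\ref{sec:review} we will recall the game, and in Section~\ref{sec:proof} we will prove the theorem. In Section~\ref{sec:hat} we will note that the proof also covers the refined parameter $\widehat{Z}_q(G)$.

For $X\subseteq V$ we write $G[X]$ for the subgraph induced on $X$ and $A[X]$ for the principal submatrix on $X$. We write $\nu(X)$ for the number of negative eigenvalues of $A[X]$, counted with multiplicity.

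\section{Review of the $Z_q$-forcing game}\label{sec:review}
Throughout the game each vertex is either black or white.

\begin{definition}
Under the \emph{color change rule}, a black vertex $u$ whose only white neighbor is $w$ may turn $w$ black. We then say that $u$ \emph{forces} $w$.
\end{definition}

The following game is from \cite{BGH}; here $q\ge0$ is an integer.

\bigskip\noindent\fbox{\parbox{0.96\textwidth}{
{\bf $Z_q$-Forcing Game} -- Play begins with every vertex white and ends when every vertex is black. On each turn Black makes one of three moves.
\begin{itemize}
\item Black pays one token and colors any one vertex black.
\item Black uses the color change rule in $G$, for free.
\item With $B$ the current set of black vertices, Black announces a set $S$ of at least $q+1$ components of $G[V\setminus B]$. White returns a nonempty subset $T\subseteq S$. Black then uses the color change rule, for free, in the subgraph induced by $B$ and the components in $T$.
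\end{itemize}
}}\bigskip

We identify components with their vertex sets, and we allow Black any number of successive forces within a free move. The parameter $Z_q(G)$ is the least number of tokens with which Black can finish the game however White plays.

\section{Forcing with at most $q$ negative eigenvalues}\label{sec:proof}

\begin{theorem}[Butler, Grout, Hall \cite{BGH}]\label{thm:main}
If $A\in{\cal S}(G)$ has at most $q$ negative eigenvalues, then the nullity of $A$ is at most $Z_q(G)$.
\end{theorem}

The only result we quote is Cauchy's interlacing theorem \cite[Theorem 4.3.17]{HJ}, in this form: \emph{adding a row and the corresponding column to a Hermitian matrix, so that it stays Hermitian, raises the number of positive eigenvalues by $0$ or $1$, and the number of negative eigenvalues by $0$ or $1$.} In particular $\nu(X)\le\nu(Y)$ whenever $X\subseteq Y$. We will need a condition which makes this inequality strict.

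\begin{lemma}\label{lem:border}
Let $\mathbf{y}$ be a vector which is zero outside $X$. If $A\mathbf{y}$ is zero on $X$ and nonzero at a vertex $u$, then $\nu(X\cup\{u\})>\nu(X)$.
\end{lemma}
\begin{proof}
Restricted to $X$, the vector $\mathbf{y}$ is annihilated by every row of $A[X]$ but not by row $u$ of $A$. So row $u$, restricted to $X$, is outside the row space of $A[X]$. Since $A$ is Hermitian, the same holds for columns. Adding the column and then the row for $u$ to $A[X]$ therefore raises the rank by two. By interlacing at most one positive eigenvalue is gained, so a negative one is gained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At each point of the game let $N$ be the space of null vectors of $A$ which are zero on all black vertices. Call a vertex \emph{live} if some vector in $N$ is nonzero there; live vertices are white. Coloring a live vertex lowers $\dim N$ by one, and coloring any other vertex leaves $N$ unchanged. Over the whole game $\dim N$ falls from the nullity of $A$ to $0$. So it suffices to show that White can prevent live vertices from being forced, since each unit of this fall then costs a token.

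If $u$ forces $w$ in $G$, then $0=(A\mathbf{x})_u=a_{uw}x_w$ for all $\mathbf{x}\in N$, so $w$ is not live.

Now let $B$ be the set of black vertices, and suppose Black announces $S$. For $T\subseteq S$, let $X_T$ be obtained from $V$ by deleting the vertices of $B$ which have a live neighbor in a component of $T$. \emph{White returns an inclusion-minimal set $T\subseteq S$ satisfying}
\begin{equation}\label{eq:rule}
|T|+\nu(X_T)>q.
\end{equation}
This is a legal answer, because $S$ satisfies \eqref{eq:rule} and the empty set does not.

Suppose Black goes on to force a live vertex in this move. Let the first one be $w$, lying in $W\in T$ and forced by $u$, and put $T'=T\setminus\{W\}$. Until this force the live vertices are unchanged and white, so $w$ is the only live neighbor of $u$ in the components of $T$. Hence $X_T\cup\{u\}\subseteq X_{T'}$.

Take any $\mathbf{x}\in N$ with $x_w\ne0$, and let $\mathbf{y}$ equal $\mathbf{x}$ on $W$ and zero elsewhere. Then $\mathbf{y}$ is nonzero only at live vertices of $W$, which all lie in $X_T$, and we have the following.
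\begin{itemize}
\item For $v\in W$, $(A\mathbf{y})_v=(A\mathbf{x})_v=0$, as the neighbors of $v$ outside $W$ lie in $B$.
\item For $v\in X_T\setminus W$, $(A\mathbf{y})_v=0$, as $v$ has no live neighbor in $W$.
\item $(A\mathbf{y})_u=a_{uw}x_w\ne0$.
\end{itemize}
By Lemma~\ref{lem:border}, $\nu(X_{T'})\ge\nu(X_T\cup\{u\})\ge\nu(X_T)+1$. So $T'$ also satisfies \eqref{eq:rule}, contradicting the minimality of $T$.
\end{proof}

\begin{example}
Let $A$ be the adjacency matrix of two disjoint copies of $K_{1,3}$, and let $q=2$. Suppose the two centers are black and the six leaves are white, so that every leaf is live. A star contributes one negative eigenvalue, and none once its center is deleted. Thus $\nu(X_T)$ is the number of stars which $T$ misses, and \eqref{eq:rule} says that $T$ contains two leaves of one star. Given any three leaves, White returns such a pair, and Black cannot force.
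\end{example}

\section{Extension to $\widehat{Z}_q(G)$}\label{sec:hat}
Following \cite{zhat}, Butler, Grout and Hall also play the game on graphs $\widehat{G}$ obtained by placing loops at some of the vertices of $G$. A vertex is then its own neighbor exactly when it has a loop, and a vertex of either color may force its only white neighbor. The maximum of $Z_q(\widehat{G})$ over all placements of loops is denoted $\widehat{Z}_q(G)$. White needs no new rule for this game.

\begin{corollary}[see \cite{BGH}]
If $A\in{\cal S}(G)$ has at most $q$ negative eigenvalues, then the nullity of $A$ is at most $\widehat{Z}_q(G)$.
\end{corollary}
\begin{proof}
Place loops at the vertices $v$ with $a_{vv}\ne0$. In the proof of Theorem~\ref{thm:main}, the color of the forcing vertex $u$ served only to remove the diagonal term from $(A\mathbf{x})_u$ and $(A\mathbf{y})_u$. In $\widehat{G}$ this term can be nonzero only if $u$ is a white neighbor of itself, in which case $u=w$. So both expressions still equal $a_{uw}x_w$ with $a_{uw}\ne0$, and the same proof bounds the nullity by $Z_q(\widehat{G})\le\widehat{Z}_q(G)$.
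\end{proof}

\end{document}
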